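\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{conjecture}[equation]{Conjecture}

\newtheorem*{MainTheorem}{Theorem~\ref{thm: main}}
\newcommand{\MainText}{%
Let $a$ be a positive multiple of $4$. There is an integer $k$ such that,
for every $m>a$ with $m\equiv a \pmod{2^k}$, no $2$-local map
$\Sigma^m\RP^{m-1}\to S^m$ is surjective on $\pi_{4m-1}$.}

\newtheorem*{OddTheorem}{Theorem~\ref{thm: odd}}
\newcommand{\OddText}{%
Let $p$ be an odd prime, and let $m=2n+1$, where $n\geq 2$ and $n\neq p+1$.
For every $p$-local map $f\colon \Sigma^m B^{qn}\to S^m$, the map
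$\Omega^m f\colon \Omega^m\Sigma^m B^{qn}\to\Omega^m_0S^m$ has no homotopy
section.}

\newtheorem*{ClassProposition}{Proposition~\ref{prop: class}}
\newcommand{\ClassText}{%
For every even $m\geq 4$ there is a class $x\in\pi_{4m-1}(S^m)$ with
$h_4(x)=\eta^2$.}

\newtheorem*{LiftProposition}{Proposition~\ref{prop: lift}}
\newcommand{\LiftText}{%
Let $m$ be a multiple of $4$ that is not a power of $2$. Suppose that
$f\colon\Sigma^m\RP^{m-1}\to S^m$ and $y\in\pi_{4m-1}(\Sigma^m\RP^{m-1})$
satisfy $h_4(f\circ y)=\eta^2$. Then $\eta^2$ extends over $T_m^{m-2}$.}

\newtheorem*{SegalProposition}{Proposition~\ref{prop: Segal}}
\newcommand{\SegalText}{%
For every positive multiple $m$ of $4$ there is an integer $d$ such that
$\eta^2$ does not extend over $T_m^{d}$.}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\begin{document}

\title[The unstable Kahn--Priddy conjecture]{Hopf invariants, the dihedral
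transfer, and the unstable Kahn--Priddy conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Kahn--Priddy map is assembled from maps of spaces
$\Sigma^m\RP^{m-1}\to S^m$, and the unstable Kahn--Priddy conjecture predicts
that each of these is surjective on $2$-primary homotopy groups above
dimension $m$. We disprove the conjecture. For a set of $m$ that contains
infinite arithmetic progressions, no map $\Sigma^m\RP^{m-1}\to S^m$ is
surjective on $\pi_{4m-1}$. The obstruction is a fourth James--Hopf invariant,
which we control by means of the Segal conjecture for the dihedral group of
order eight. At an odd prime $p$, we show that the stronger, space-level form
of the conjecture fails for every odd sphere of dimension at least $5$, with
the possible exception of $S^{2p+3}$.
\end{abstract}

\maketitle

\section{Introduction}

Kahn and Priddy \cite{KP} proved that a certain stable map
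$\lambda\colon\RP^\infty\to S^0$ is surjective on $2$-primary homotopy groups
in positive degrees, and indeed that $\Omega^\infty\lambda$ has a $2$-local
section over the basepoint component. The same holds at an odd prime $p$ with
$B\Sigma_p$ in place of $\RP^\infty$. Their theorem is the first case of the
Whitehead conjecture on symmetric powers of the sphere spectrum
\cite{Kuhn, Kuhn-Priddy}, and it has many stable variants; see
\cite{Balderrama} for recent ones. The map $\lambda$, however, is built from
maps of spaces, one for each sphere. In this paper we show that the theorem
does not hold for these maps.

To state the problem, recall that sending a line to the reflection in its
orthogonal hyperplane gives a map $\RP^{m-1}\to O(m)\to\Omega^mS^m$. After
translation to the component $\Omega^m_0S^m$, its adjoint is a map
\[
\lambda_m\colon\Sigma^m\RP^{m-1}\longrightarrow S^m .
\]
At an odd prime $p$, put $q=2(p-1)$, and let $B^{qn}$ be the skeleton of the
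$p$-localization of $B\Sigma_p$ that has one cell in each of the dimensions
$qi-1$ and $qi$ for $1\le i\le n$. For $m=2n+1$ there is a corresponding
$p$-local map $\lambda_m\colon\Sigma^mB^{qn}\to S^m$. The following folklore
conjecture has a weak and a strong form, which match the two forms of the
stable theorem.

\begin{conjecture}[Unstable Kahn--Priddy conjecture]\label{conj: KP}
After localization at $p$:
\begin{enumerate}
\item the map $\lambda_m$ is surjective on $\pi_i$ for all $i>m$;
\item the map $\Omega^m\lambda_m$ has a homotopy section over $\Omega^m_0S^m$.
\end{enumerate}
\end{conjecture}

Part (2) implies part (1). Both hold for $m=2$, where $\lambda_2$ is the Hopf
map up to sign, and part (1) holds in the stable range by the theorem of Kahn
and Priddy. One reason for interest in the conjecture is its bearing on
homotopy exponents. If (1) holds, then a self-map of $S^m$ that annihilates the
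single map $\lambda_m$ annihilates all of the higher $p$-local homotopy groups
of $S^m$.

The closest earlier work known to us concerns part (2). Beben and Theriault
\cite{BT} study a version of it for $S^3$ at odd primes. They prove one of its
consequences: the map from $S^3$ to the cofiber of $\lambda_3$ becomes null on
double loop spaces of $3$-connected covers. In the negative direction, Cohen
and Peterson \cite{CP} found homological obstructions, at the prime $2$, to
desuspending stable splitting maps of the kind that enter the Kahn--Priddy
theorem. Obstructions to the existence of a map do not decide whether
individual homotopy classes lift, and we know of no earlier counterexample to
part (1). Our main result supplies infinitely many, and it shows that no other
choice of map would repair them.

\begin{MainTheorem}
\MainText
\end{MainTheorem}

The proof uses the fourth stable James--Hopf invariant
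\[
h_4\colon\pi_{4m-1}(S^m)\longrightarrow\pi_2^s=\{0,\eta^2\}.
\]
The first step is to see that this homomorphism is not zero. The class that we
use comes from the bottom cell of the fourth layer of the Goodwillie tower of
$S^m$, and its invariant is computed from results of Arone and Mahowald
\cite{AM} and of Behrens \cite{Behrens}.

\begin{ClassProposition}
\ClassText
\end{ClassProposition}

The second step is to find out what a lift of $x$ would entail. If
$x=f\circ y$, then $h_4(x)$ is essentially the image of the second invariant
$h_2(y)$ on the top cell of $\RP^{m-1}\wedge\RP^{m-1}$. The class $h_2(y)$ is
symmetric under interchange of the two factors, and each factor is the quotient
of a sphere by an involution. Together these symmetries generate the dihedral
group $G$ of order $8$. In Definition~\ref{defn: Thom} we introduce a Thom
spectrum $T_m$ over $BG$, with bottom cell $S^0$, and its restrictions $T_m^d$
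to the skeleta of $BG$.

\begin{LiftProposition}
\LiftText
\end{LiftProposition}

The third step is stable. By the Segal conjecture, proved by Carlsson
\cite{Carlsson}, a class that extends over all of $T_m$ lies in the image of a
transfer. We check that $\eta^2$ does not, and we deduce the following.

\begin{SegalProposition}
\SegalText
\end{SegalProposition}

For fixed $d$, the spectrum $T_m^d$ is periodic in $m$. We can therefore
increase $m$ until $m-2\geq d$, and the theorem follows. The combination of the
Segal conjecture with James periodicity is familiar, for the group of order
two, from the work of Mahowald and Ravenel on the root invariant \cite{MR}.

At odd primes we disprove the strong form of the conjecture. Here the argument
is homological, in the spirit of \cite{CP}, and the spheres are explicit.

\begin{OddTheorem}
\OddText
\end{OddTheorem}

We end with what these results leave open. The integer $d$ of
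Proposition~\ref{prop: Segal} comes from a compactness argument, so we do not
have an explicit value of $k$ in Theorem~\ref{thm: main}, and we do not know
the smallest sphere on which part (1) of the conjecture fails. We do not decide
part (1) for odd spheres at any prime. Finally, Theorem~\ref{thm: odd} does not
cover $S^{2p+3}$, nor the case of $S^3$ considered in \cite{BT}.

The paper is arranged in three further sections.
Section~\ref{section: Hopf} establishes two formulas for stable James--Hopf
invariants and proves Proposition~\ref{prop: class}.
Section~\ref{section: dihedral} proves Propositions~\ref{prop: lift}
and~\ref{prop: Segal} and deduces Theorem~\ref{thm: main}.
Section~\ref{section: odd}, which is independent of the other two, proves
Theorem~\ref{thm: odd}.

\section{The fourth Hopf invariant}\label{section: Hopf}

This section provides the unstable input to the main theorem. In
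Section~\ref{sec: invariants} we define the stable James--Hopf invariants and
record how they behave under composition and under interchange of factors. In
Section~\ref{sec: class} we construct the class $x$.

In this section and the next, spaces and spectra are localized at $2$, and
homology and cohomology have coefficients in $\F_2$. We often omit
$\Sigma^\infty$. For a finite group $G$, a ``$G$-map'' is a map of spectra with
$G$-action in the Borel sense, that is, of functors from $BG$ to spectra. If
$W$ is a representation, then $S(W)$ is its unit sphere and $S^W$ is its
one-point compactification. We write $\sigma$ for the sign representation of
the group $C_2$ that interchanges the factors of a smash square.

\subsection{Stable James--Hopf invariants}\label{sec: invariants}

Let $Y$ be a connected pointed complex. Let
$j\colon\Sigma^\infty Y\to\Sigma^\infty_+\Omega\Sigma Y$ be the standard
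splitting $\Sigma^\infty Y\to\Sigma^\infty_+Y$ followed by the map induced by
$Y\to\Omega\Sigma Y$. The target of $j$ is a ring spectrum, and the powers of
$j$ give the stable James splitting \cite{James}
\begin{equation}\label{eq: James}
\bigvee_{r\geq0}Y^{\wedge r}\xrightarrow{\ \simeq\ }
\Sigma^\infty_+\Omega\Sigma Y .
\end{equation}

\begin{definition}
Let $h_r\colon\Sigma^\infty_+\Omega\Sigma Y\to Y^{\wedge r}$ be the projection
determined by \eqref{eq: James}. For $r\geq1$ and
$y\in\pi_{k+1}(\Sigma Y)=\pi_k(\Omega\Sigma Y)$, the ``stable James--Hopf
invariant'' $h_r(y)\in\pi_k^s(Y^{\wedge r})$ is the image under $h_r$ of the
stable class of $S^k\to\Omega\Sigma Y$.
\end{definition}

The first lemma is a stable form of the composition formula of Boardman and
Steer \cite{BS}.

\begin{lemma}\label{lemma: composition}
Let $f\colon\Sigma Y\to\Sigma Y'$ be a map, and define stable maps
$f_r=h_r\circ\Sigma^\infty_+\Omega f\circ j\colon Y\to(Y')^{\wedge r}$. Then
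for $n\geq1$,
\[
h_n(f\circ y)=\sum_{l\geq1}\
\sum_{\substack{r_1+\dots+r_l=n\\ r_i\geq1}}
(f_{r_1}\wedge\dots\wedge f_{r_l})\circ h_l(y).
\]
\end{lemma}

\begin{proof}
The map $\Sigma^\infty_+\Omega f$ is a map of augmented ring spectra. Its
restriction to the summand $Y$ is $\sum_{r\geq1}f_r$, and so its restriction to
the summand $Y^{\wedge l}$ is the $l$-th power of this sum.
\end{proof}

The second lemma expresses the symmetry of $h_2$. It is a version of the
equivariant Hopf invariant of Crabb \cite{Crabb}, and we include a proof in
order to fix the twist.

\begin{lemma}\label{lemma: symmetry}
Suppose that $Y$ is a $d$-fold suspension, and let $y\in\pi_{k+1}(\Sigma Y)$
with $k\geq d\geq1$. Then there is a $C_2$-map
\[
S(d\sigma)_+\wedge S^{1-\sigma}\wedge S^k\longrightarrow Y\wedge Y
\]
whose underlying map, restricted to any point of $S(d\sigma)$, is $\pm h_2(y)$.
\end{lemma}

\begin{proof}
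For a space $X$ and a stable map $g\colon X_+\to Y$, let $\psi(g)$ be the
$C_2$-map $(g\wedge g)\circ\Delta\colon X_+\to Y\wedge Y$, where $C_2$ acts
trivially on $X$. This construction is natural in $X$, and it satisfies
\[
\psi(g+g')=\psi(g)+\psi(g')+\tr\bigl((g\wedge g')\circ\Delta\bigr),
\]
where $\tr$ is the transfer from the trivial group. Let
$\Delta_Y\colon Y\to Y\wedge Y$ be the reduced diagonal. We claim that on
$X=\Omega\Sigma Y$,
\begin{equation}\label{eq: quadratic}
\psi(h_1)=\Delta_Y\circ h_1+\tr(h_2).
\end{equation}
By \eqref{eq: James}, it is enough to check this after composing with each of
the multiplication maps $Y^l\to\Omega\Sigma Y$. On $Y^l$, the map $h_1$ becomes
$\sum_i\pr_i$, and $h_2$ becomes $\sum_{i<i'}(\pr_i\wedge\pr_{i'})\circ\Delta$.
Each $\pr_i$ is a map of spaces, so $\psi(\pr_i)=\Delta_Y\circ\pr_i$. The sum
formula for $\psi$ now gives \eqref{eq: quadratic}.

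Pulling \eqref{eq: quadratic} back along $S^k\to\Omega\Sigma Y$, we obtain
\[
\bigl(h_1(y)\wedge h_1(y)\bigr)\circ\Delta_{S^k}
=\Delta_Y\circ h_1(y)+\tr\bigl(h_2(y)\bigr).
\]
Both $S^k$ and $Y$ are $d$-fold suspensions, so each of the two diagonals has
the inclusion $S^0\to S^{d\sigma}$ as a smash factor. This inclusion becomes
null when composed with $S(d\sigma)_+\to S^0$, and hence so does
$\tr(h_2(y))$.

The map $\tr(h_2(y))$ is the composite
$S^k\to C_{2+}\wedge S^k\to Y\wedge Y$, in which the second map is adjoint to
$h_2(y)$ and the first comes from the cofiber sequence
\[
S^0\longrightarrow C_{2+}\longrightarrow S^{1-\sigma}.
\]
Smash this cofiber sequence with $S(d\sigma)_+\wedge S^k$. By what we have
shown, the map $S(d\sigma)_+\wedge C_{2+}\wedge S^k\to Y\wedge Y$ extends over
the third term. Since $C_{2+}\to S^{1-\sigma}$ has degree $\pm1$ on each of the
two underlying summands, the extension has the required restrictions.
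\end{proof}

\subsection{A class with invariant $\eta^2$}\label{sec: class}

We now take $Y=S^{m-1}$, so that $h_4$ sends $\pi_{4m-1}(S^m)$ to
$\pi^s_{4m-2}(S^{4m-4})=\pi_2^s$. The aim of this subsection is the following.

\begin{proposition}\label{prop: class}
\ClassText
\end{proposition}

We first recall what we need about the Goodwillie tower of the identity
functor. Write $\mathcal{P}_r(X)$ for its stages and $\mathcal{D}_r(X)$ for its
layers. Write $P_n$ for the suspension spectrum of $\RP^\infty/\RP^{n-1}$, and
$t^i$ for the generator of $H^i(P_n)$, $i\geq n$. Parts (1) and (2) below are
due to Arone and Mahowald \cite{AM}, and part (3) is due to Behrens. The
notation is that of \cite{Behrens}, Chapters~1 and~2.

\begin{theorem}[\cite{AM, Behrens}]\label{thm: tower}
Let $n\geq2$.
\begin{enumerate}
\item The tower $\mathcal{P}_r(S^n)$ converges to $S^n$. The layer
$\mathcal{D}_r(S^n)$ is trivial unless $r$ is a power of $2$, and
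\[
\mathcal{D}_{2^k}(S^n)\simeq\Omega^\infty\Sigma^{n-k}L(k)_n
\]
for connective spectra $L(k)_n$ of finite type, with $L(0)_n=S^0$ and
$L(1)_n=P_n$. The homology of $L(k)_n$ has one basis element, in degree
$i_1+\dots+i_k$, for each sequence with $i_k\geq n$ and
$i_s\geq2i_{s+1}+1$ for $s<k$.
\item If $n$ is odd, then $H^*L(2)_n$ is free over the subalgebra of the
Steenrod algebra generated by $\Sq^1$ and $\Sq^2$.
\item The James--Hopf map $H\colon\Omega S^{n+1}\to\Omega S^{2n+1}$ induces a
map of towers
$\Omega\mathcal{P}_{2^k}(S^{n+1})\to\Omega\mathcal{P}_{2^{k-1}}(S^{2n+1})$. On
layers it is given by the connecting map $\partial$ of a cofiber sequence
\[
\Sigma^nL(k-1)_{2n+1}\longrightarrow L(k)_n\longrightarrow L(k)_{n+1}.
\]
For $k=1$ this is the sequence $S^n\to P_n\to P_{n+1}$.
\end{enumerate}
\end{theorem}

By part (1), the lowest nonzero homology group of $L(2)_m$ lies in degree
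$3m+1$ and has dimension one. Choose $\xi\colon S^{3m+1}\to L(2)_m$ with
nonzero Hurewicz image. Composing with
$\partial\colon L(2)_m\to\Sigma^mP_{2m-1}$ and desuspending, we get a map
\[
z\colon S^{2m+1}\longrightarrow P_{2m-1}.
\]

\begin{lemma}\label{lemma: double boundary}
If $m$ is even, then the composite of $z$ with
$\partial\colon P_{2m-1}\to S^{2m-1}$ is $\eta^2$.
\end{lemma}

\begin{proof}
Write $C(-)$ for the cofiber of a map. Pulling the cofiber sequence
$\Sigma^{m-1}P_{2m-1}\to L(2)_{m-1}\to L(2)_m$ back along $\xi$ gives a map
\[
\Sigma^{m-1}C(z)\longrightarrow L(2)_{m-1}
\]
with cofiber $C(\xi)$. It is injective on cohomology in degrees at most $3m+1$,
because $C(\xi)$ has no cohomology in that range. Let $b$ be the lowest nonzero
class in $H^*L(2)_{m-1}$, which has degree $3m-2$. Since $m-1$ is odd,
Theorem~\ref{thm: tower}(2) gives $\Sq^2\Sq^1b\neq0$. Therefore $\Sq^2$ is
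nonzero on $H^{2m}C(z)$.

Suppose that $\partial z=0$, so that $z$ lifts to a map
$z'\colon S^{2m+1}\to P_{2m-2}$. The map $C(z')\to C(z)$ is an isomorphism on
cohomology in degrees at least $2m$, and $P_{2m-2}\to C(z')$ is an isomorphism
in degrees at most $2m$. Hence $\Sq^2t^{2m}\neq0$ in $H^*C(z')$. On the other
hand, $m$ is even, so $\Sq^2t^{2m-2}=t^{2m}$ and $\Sq^1t^{2m-2}=0$. This
contradicts the Adem relation $\Sq^2\Sq^2=\Sq^3\Sq^1$. Thus $\partial z$ is the
nonzero element of $\pi_2^s$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: class}]
The map $\xi$ is an element of $\pi_{4m-1}\mathcal{D}_4(S^m)$. The higher layers
of the tower are $8m$-connected, so the image of $\xi$ in
$\pi_{4m-1}\mathcal{P}_4(S^m)$ lifts to a class $x\in\pi_{4m-1}(S^m)$. By two
applications of Theorem~\ref{thm: tower}(3), the stabilization of
$H(H(x))\in\pi_{4m-1}(S^{4m-3})$ is $\partial z$. This is $\eta^2$ by
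Lemma~\ref{lemma: double boundary}.

In other words, the stable map
\[
\bigvee_{r\geq1}S^{r(m-1)}\simeq\Sigma^\infty\Omega S^m
\xrightarrow{\ H\circ H\ }\Sigma^\infty\Omega S^{4m-3}
\longrightarrow S^{4m-4},
\]
in which the last map is evaluation, sends $\sum_rh_r(x)$ to $\eta^2$. For
dimensional reasons this map is null on the summands with $r<4$, and
$h_r(x)=0$ for $r>4$ because $5(m-1)>4m-2$. Hence $h_4(x)\neq0$.
\end{proof}

\section{The dihedral obstruction}\label{section: dihedral}

We turn to the question of whether $x$ lifts. In Section~\ref{sec: lifts} we
convert a lift into a cohomotopy class of a Thom spectrum over a skeleton of
$BG$. In Section~\ref{sec: transfer} we show that there is no such class on a
large enough skeleton. In Section~\ref{sec: periodicity} we combine the two
statements.

Let $G=C_2\wr C_2$ be the dihedral group of order $8$, with base subgroup
$V=C_2\times C_2$. We regard $\sigma$ as a representation of $G$ through $G/V$.
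Let $L$ be the sign representation of a factor of $V$, and let $E$ be the
two-dimensional representation of $G$ obtained from two copies of $L$. Put
\[
W_m=mE\oplus(m-1)\sigma,\qquad w=\dim W_m=3m-1 .
\]
Fix a CW structure on $BG$ with finite skeleta $BG^{(d)}$ and a single vertex.

\begin{definition}\label{defn: Thom}
Let $T_m$ be the Thom spectrum over $BG$ of the virtual bundle $w-W_m$ of rank
zero, and let $T_m^d$ be the Thom spectrum of its restriction to $BG^{(d)}$. We
say that ``$\eta^2$ extends over $T_m^d$'' if there is a map $T_m^d\to S^{-2}$
whose restriction to the bottom cell $S^0$ is $\eta^2$.
\end{definition}

Equivalently, there is a $G$-map $EG^{(d)}_+\wedge S^{w+2}\to S^{W_m}$ whose
restriction to a point of $EG^{(d)}$ is $\eta^2$. The group $[T_m^d,S^{-2}]$ is
finite even before localization, because it is built from finitely many stable
stems of positive degree. So it makes no difference whether the extension is
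required to be integral or only $2$-local.

\subsection{From lifts to equivariant maps}\label{sec: lifts}

The goal of this subsection is the following.

\begin{proposition}\label{prop: lift}
\LiftText
\end{proposition}

We need a lemma to dispose of the terms of Lemma~\ref{lemma: composition} that
involve $h_3(y)$. A cohomology class is called ``hit'' if it is a sum of values
of Steenrod operations of positive degree. A hit class evaluates to zero on the
Hurewicz image of any stable homotopy class. We use Wood's $\chi$-trick
\cite{Wood}: in a tensor product of modules over the Steenrod algebra,
$\alpha\otimes\Sq^i\beta$ and $\chi(\Sq^i)\alpha\otimes\beta$ differ by a hit
class, where $\chi$ is the antipode.

\begin{lemma}\label{lemma: hit}
If $m$ is a multiple of $4$ and not a power of $2$, then the class
$t_1t_2t_3^{m-1}$ is hit in $\widetilde H^*\bigl((\RP^{m-1})^{\wedge3}\bigr)$.
\end{lemma}

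\begin{proof}
Write $m=2^su$ with $s\geq2$ and $u\geq3$ odd, and put $e=m-1-2^s$. Then $e$ is
odd and positive, and $2^s$ occurs in its binary expansion. Hence
$\Sq^{2^s}t_3^e=t_3^{m-1}$. Since $\chi(\Sq)t=\sum_it^{2^i}$ for a class $t$ of
degree one, we have, modulo hit classes,
\[
t_1t_2t_3^{m-1}\equiv\chi(\Sq^{2^s})(t_1t_2)\,t_3^e
=\bigl(t_1^{2^s}t_2^2+t_1^2t_2^{2^s}\bigr)t_3^e .
\]
The right side is equal to
\[
\Sq^1\Bigl(\bigl(t_1^{2^s}t_2+t_1t_2^{2^s}\bigr)t_3^e\Bigr)
+Q_{s-1}\bigl(t_1t_2t_3^{e+1}\bigr),
\]
where $Q_{s-1}$ is the Milnor primitive, the derivation with
$Q_{s-1}t=t^{2^s}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: lift}]
Put $Y=\Sigma^{m-1}\RP^{m-1}$, a complex with cells in dimensions $m$ through
$2m-2$, and let $c\colon Y\to S^{2m-2}$ be the collapse onto the top cell. We
first show that
\begin{equation}\label{eq: top cell}
(c\wedge c)\circ h_2(y)=\eta^2 .
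\end{equation}

Apply Lemma~\ref{lemma: composition} with $Y'=S^{m-1}$ and $n=4$. For
dimensional reasons, $f_r=0$ for $r\geq3$, and $f_2$ is a multiple of $c$. The
invariants $h_l(y)$ have degree $4m-2$, and $Y^{\wedge4}$ is
$(4m-1)$-connected, so $h_4(y)=0$. The remaining terms are
$(f_2\wedge f_2)\circ h_2(y)$, the term
$(f_1\wedge f_1\wedge f_2)\circ h_3(y)$, and two more terms in which $f_2$
occupies the other positions. Consider the class
\[
(1\wedge1\wedge c)\circ h_3(y)\in\pi^s_{4m-2}(Y\wedge Y\wedge S^{2m-2}).
\]
This is the bottom homotopy group. It has order two and is detected by mod~$2$
homology. So the class vanishes exactly when $t_1t_2t_3^{m-1}$ evaluates to
zero on the Hurewicz image of $h_3(y)$, and this holds by
Lemma~\ref{lemma: hit}. The other two terms vanish by symmetry. Hence
$(f_2\wedge f_2)\circ h_2(y)=\eta^2$, which implies \eqref{eq: top cell}.

Next we make $c$ equivariant. The tangent bundle of $\RP^{m-1}$ is stably
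$mL-1$. By Atiyah duality \cite{Atiyah}, the spectrum $\RP^{m-1}_+$ is
therefore dual to the Thom spectrum $(S(mL)_+\wedge S^{1-mL})_{hC_2}$, and the
collapse onto the top cell is dual to the inclusion of the bottom cell.
Restrict the duality pairing to the stable summand $\RP^{m-1}$ of
$\RP^{m-1}_+$, and suspend. The result is a $C_2$-map
\[
\varepsilon\colon S(mL)_+\wedge Y\longrightarrow S^{mL+m-2},
\]
with $C_2$ acting trivially on $Y$, whose restriction to a point of $S(mL)$ is
$\pm c$. Its smash square is a $G$-map
\[
\varepsilon\wedge\varepsilon\colon
\bigl(S(mL)\times S(mL)\bigr)_+\wedge Y\wedge Y
\longrightarrow S^{mE+(m-2)(1+\sigma)},
\]
where $G$ acts on $Y\wedge Y$ through $G/V$.

Precompose $\varepsilon\wedge\varepsilon$ with the map of
Lemma~\ref{lemma: symmetry}, taken with $d=m-1$ and $k=4m-2$, and then smash
with $S^{\sigma-(m-2)}$. We obtain a $G$-map
\[
X_+\wedge S^{3m+1}\longrightarrow S^{W_m},\qquad
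X=S\bigl((m-1)\sigma\bigr)\times S(mL)\times S(mL).
\]
Here $3m+1=w+2$, and by \eqref{eq: top cell} the restriction to a point of $X$
is $\eta^2$. The space $X$ is $(m-3)$-connected, so there is an equivariant map
$EG^{(m-2)}\to X$. Composing with it gives the required extension.
\end{proof}

\subsection{The transfer and the Segal conjecture}\label{sec: transfer}

We now show that such extensions cannot be continued indefinitely.

\begin{proposition}\label{prop: Segal}
\SegalText
\end{proposition}

The proof rests on the following calculation. Recall that $(S^{mL})_{hC_2}=P_m$.
We write $\tau\colon P_m\to S^m$ for the transfer.

\begin{lemma}\label{lemma: transfer}
If $m$ is a positive multiple of $4$, then the transfer
$(S^{W_m})_{hG}\to S^w$ is zero on $\pi_{w+2}$.
\end{lemma}

\begin{proof}
Taking homotopy orbits first for $V$ and then for $G/V$, we write the transfer
as
\[
\bigl(S^{(m-1)\sigma}\wedge P_m\wedge P_m\bigr)_{hC_2}
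\longrightarrow S^{m-1}\wedge P_m\wedge P_m
\xrightarrow{\ 1\wedge\tau\wedge\tau\ }S^w,
\]
where the first map is the transfer for $C_2=G/V$. Let $K$ be the
$(m+2)$-skeleton of $P_m$. Replacing $P_m$ by $K$ in the source omits only
cells of dimension at least $w+3$, so it is enough to prove the statement with
$K$ in place of $P_m$.

The spectrum $K$ is the Thom spectrum of $mL$ over $\RP^2$. The bundle $4L$ is
stably trivial over $\RP^2$, and hence $K\simeq S^m\vee M$ with
$M=\Sigma^m\RP^2$. This gives an equivariant splitting
\[
K\wedge K\simeq(S^m\wedge S^m)\ \vee\
\bigl((S^m\wedge M)\vee(M\wedge S^m)\bigr)\ \vee\ (M\wedge M),
\]
and the transfer for $C_2$ respects the three summands.

Since $m$ is even, $\tau$ has degree $1+(-1)^m=2$ on the bottom cell $S^m$.
Therefore $\tau\wedge\tau$ is divisible by $2$ on the first two summands, and
they contribute nothing to $\pi_{w+2}(S^w)\cong\Z/2$.

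For the third summand, put $N=S^{(m-1)\sigma}\wedge M\wedge M$. Its lowest
homotopy group is $\pi_{w+2}N\cong\Z/2$, and this group maps onto
$\pi_{w+2}(N_{hC_2})$. The composite $N\to N_{hC_2}\to N$ is $1+g$, where $g$
generates $C_2$, and $1+g$ acts as zero on a group of order two. So the
transfer for $C_2$ vanishes on $\pi_{w+2}(N_{hC_2})$.
\end{proof}

We use two theorems about the genuine equivariant stable homotopy groups
$\pi_*^G(X)$ of a finite pointed $G$-complex $X$.
\begin{enumerate}
\item (The Segal conjecture \cite{Carlsson}.) The map
$\pi_*^G(X)\to\pi_*\bigl((\Sigma^\infty X)^{hG}\bigr)$ is completion at the
augmentation ideal $I$ of the Burnside ring of $G$.
\item (The tom Dieck splitting \cite{tomDieck}; see also \cite{LMS},
Chapter~V.) Naturally in $X$,
\[
\pi_*^G(X)\cong\bigoplus_{(H)}\pi_*^s\bigl((X^H)_{h(N_GH/H)}\bigr),
\]
where the sum runs over conjugacy classes of subgroups and the homotopy orbits
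are pointed. On the summand with $H=1$, the forgetful map
$\pi_*^G(X)\to\pi_*^s(X)$ is the transfer.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{prop: Segal}]
Suppose that $\eta^2$ extends over $T_m^d$ for every $d$. The sets of homotopy
classes of extensions form an inverse system of nonempty finite sets, so there
is a compatible family of extensions. By the Milnor exact sequence, $\eta^2$
extends over $T_m$. That is, $\eta^2$ lies in the image of the forgetful map
\[
\pi_{w+2}\bigl((S^{W_m})^{hG}\bigr)\longrightarrow\pi^s_{w+2}(S^w).
\]
This map is linear over the Burnside ring, and $I$ annihilates its target. By
the Segal conjecture, $\eta^2$ is therefore the underlying class of an element
of the finitely generated group $\pi^G_{w+2}(S^{W_m})$.

Let $Z\subset S^{W_m}$ be the union of the fixed sets of the nontrivial
subgroups of $G$. By naturality of the tom Dieck splitting, the summands of
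$\pi^G_{w+2}(S^{W_m})$ with $H\neq1$ lie in the image of $\pi^G_{w+2}(Z)$. The
representation $W_m$ is faithful, so $Z$ is a proper subcomplex of the sphere,
and its inclusion is nonequivariantly null. Thus elements of these summands
have trivial underlying class. The same is true of the summand with $H=1$, by
Lemma~\ref{lemma: transfer}. This is a contradiction.
\end{proof}

\subsection{Periodicity}\label{sec: periodicity}

It remains to arrange that the skeleton supplied by
Proposition~\ref{prop: lift} is as large as the one required by
Proposition~\ref{prop: Segal}.

\begin{theorem}\label{thm: main}
\MainText
\end{theorem}

\begin{proof}
By Proposition~\ref{prop: Segal}, there is a $d$ such that $\eta^2$ does not
extend over $T_a^d$. The cohomology of $BG$ in positive degrees, with any
coefficients, is annihilated by $8$. The Atiyah--Hirzebruch spectral sequence
therefore shows that the restriction of the virtual bundle $E+\sigma-3$ to
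$BG^{(d)}$ is annihilated by a power of $2$. Choose such a power $2^k$, large
enough that $2^k>a$ and $2^k\geq d+2$.

Let $m>a$ with $m\equiv a\pmod{2^k}$. Then $m$ is a multiple of $4$, and
$m-2\geq d$. Moreover $m$ is not a power of $2$, because it exceeds $2^k$ and
is not divisible by $2^k$. Since $W_m-W_a=(m-a)(E+\sigma)$, there is an
equivalence $T_m^d\simeq T_a^d$ that preserves the bottom cell. Hence $\eta^2$
does not extend over $T_m^d$, and so it does not extend over $T_m^{m-2}$.

Now let $f\colon\Sigma^m\RP^{m-1}\to S^m$ be any map. By
Proposition~\ref{prop: lift}, the invariant $h_4$ vanishes on the image of $f$
in $\pi_{4m-1}(S^m)$. The class $x$ of Proposition~\ref{prop: class} is
therefore not in that image.
\end{proof}

\section{Odd primes}\label{section: odd}

In this section $p$ is odd, spaces are localized at $p$, and homology and
cohomology have coefficients in $\F_p$. We prove the following.

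\begin{theorem}\label{thm: odd}
\OddText
\end{theorem}

The Hopf invariant of weight $p^2$ now takes the place of $h_4$, and we need
only its effect on homology. In Section~\ref{sec: criterion} we reduce the
theorem to finding a Steenrod operation with two properties, and in
Section~\ref{sec: operations} we find one.

\subsection{A homological criterion}\label{sec: criterion}

Write $H^*(B\Z/p)=\Lambda(u)\otimes\F_p[v]$, where $v=\beta u$. The reduced
cohomology of $B^{qn}$ has the basis
\[
u_i=uv^{i(p-1)-1},\qquad v_i=v^{i(p-1)}\qquad(1\leq i\leq n),
\]
and we set $u_i=v_i=0$ for $i>n$. The top class of $(B^{qn})^{\wedge p}$ is
$v_n^{\otimes p}$.

We recall some results of F.~Cohen (\cite{CLM}, Part~III). The homology of an
$m$-fold loop space, $m=2n+1$, carries a top operation
$\xi\colon H_{2i}\to H_{2ip+qn}$. The $2n$-fold homology suspension takes $\xi$
to the $p$-th power in the homology of the single loop space, and stabilization
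takes $\xi$ to the Dyer--Lashof operation $Q^{i+n}$, in both cases up to a
unit. Because $m$ is odd, the Browder brackets in $H_*(\Omega^mS^m)$ vanish,
and the stabilization map $H_*(\Omega^m_0S^m)\to H_*(Q_0S^0)$ is injective.

Let $[1]$ be the class of the identity map of $S^m$, and put
\[
e=\xi\xi[1]*[-p^2]\in H_{qn(p+1)}(\Omega^m_0S^m).
\]
Write $H_*(\Omega S^m)=\F_p[\iota]$, with $\iota$ in degree $2n$. Up to units,
$e$ suspends to $\iota^{p^2}$ and stabilizes to $Q^{np}Q^n[1]*[-p^2]$. For a
Steenrod operation $\theta$, we write $\theta_*$ for the dual operation on
homology.

\begin{lemma}\label{lemma: criterion}
Suppose that $\theta$ is a Steenrod operation such that $\theta_*e=0$ and such
that $v_n^{\otimes p}$ lies in the image of $\theta$ on
$\widetilde H^*\bigl((B^{qn})^{\wedge p}\bigr)$. Then $\Omega^mf$ has no
homotopy section, for any $f\colon\Sigma^mB^{qn}\to S^m$.
\end{lemma}

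\begin{proof}
Put $Y=\Sigma^{2n}B^{qn}$. By the Bott--Samelson theorem,
$H_*(\Omega\Sigma Y)$ is the tensor algebra on $\widetilde H_*(Y)$, and the
Steenrod operations preserve tensor length. Since $Y$ is a suspension, the
elements of $\widetilde H_*(Y)$ are primitive. Their degrees are greater than
$2n$ and at most $2np$, and the only primitives of $\F_p[\iota]$ in this range
are the multiples of $\iota^p$. So the algebra map $(\Omega f)_*$ vanishes on
every generator except possibly the top class of $Y$.

Suppose that $s$ is a section, and let $b\in H_{2np^2}(\Omega\Sigma Y)$ be the
$2n$-fold homology suspension of $s_*e$. Then $(\Omega f)_*b$ is a nonzero
multiple of $\iota^{p^2}$. By the previous paragraph, the component of $b$ of
tensor length $p$ pairs nontrivially with $v_n^{\otimes p}$. As
$v_n^{\otimes p}$ lies in the image of $\theta$, it follows that
$\theta_*b\neq0$. But $s_*$ and the homology suspension commute with $\theta_*$
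up to sign, so this contradicts $\theta_*e=0$.
\end{proof}

We shall verify the first hypothesis of the criterion by counting degrees.

\begin{lemma}\label{lemma: degrees}
Suppose that $\theta$ has degree $qr+\nu$, where $0\leq\nu\leq3$, and that
$\theta_*e\neq0$. Then $\nu\leq2$, and there is an integer $b$ with
\[
pb\leq(p+1)n-r\leq(p+1)b .
\]
If $\nu=2$, then $b$ can be chosen so that the second inequality is strict.
\end{lemma}

\begin{proof}
By injectivity of stabilization, $\theta_*Q^{np}Q^n[1]\neq0$ in $H_*(QS^0)$.
The Nishida and Adem relations (\cite{CLM}, Theorem~I.1.1) express this class
as a linear combination of classes
$\beta^{\epsilon}Q^a\beta^{\delta}Q^b[1]$, with $\epsilon,\delta\in\{0,1\}$,
that are admissible in the sense that $a\leq pb-\delta$. Such a class vanishes
unless $2a\geq qb-\delta$, that is, unless $a\geq(p-1)b$. So there is a term
with
\[
pb\leq a+b\leq(p+1)b-\delta .
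\]
Comparing degrees gives
\[
q(a+b)-\epsilon-\delta=q\bigl((p+1)n-r\bigr)-\nu .
\]
Since $q\geq4$, we conclude that $\nu=\epsilon+\delta$ and $a+b=(p+1)n-r$.
\end{proof}

\subsection{Steenrod operations onto the top class}\label{sec: operations}

Let $P^r$ be the reduced powers, and let $Q_0$, $Q_1$, $Q_2$ be the Milnor
primitives, of degrees $1$, $q+1$, and $q(p+1)+1$. The primitives are
derivations that annihilate each $v_i$, and
\[
Q_0u_i=v_i,\qquad Q_1u_i=v_{i+1},\qquad Q_2u_i=v_{i+p+1}.
\]
The reduced powers act by
\[
P^ru_i=\binom{i(p-1)-1}{r}u_{i+r},\qquad
P^rv_i=\binom{i(p-1)}{r}v_{i+r}.
\]

\begin{proof}[Proof of Theorem~\ref{thm: odd}]
In each of three cases we give an operation $\theta$ that satisfies the
hypotheses of Lemma~\ref{lemma: criterion}.

Suppose that $n\geq p+2$, and take $\theta=Q_0Q_1Q_2$. Here $\nu=3$, so
$\theta_*e=0$ by Lemma~\ref{lemma: degrees}. Since $Q_2$ annihilates $u_n$ and
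$u_{n-1}$, and $Q_1$ annihilates $u_n$, we have
\[
\theta\bigl(u_n\otimes u_{n-1}\otimes u_{n-p-1}\otimes
v_n^{\otimes(p-3)}\bigr)=\pm v_n^{\otimes p}.
\]

Suppose that $2\leq n\leq p-1$, and take $\theta=P^p$, so that $r=p$ and
$\nu=0$. The second inequality of Lemma~\ref{lemma: degrees} would force
$b\geq n$, and the first would then give $n\geq p$. Hence $\theta_*e=0$. By the
Cartan formula,
\[
\theta\bigl(v_{n-1}^{\otimes p}\bigr)=(P^1v_{n-1})^{\otimes p}
=(1-n)^p\,v_n^{\otimes p},
\]
and the coefficient is a unit.

Finally, suppose that $n=p$, and take $\theta=Q_0Q_1P^p$, so that $r=p+1$ and
$\nu=2$. No integer $b$ satisfies $pb\leq p^2-1<(p+1)b$, so again
$\theta_*e=0$. Consider the class
\[
\alpha=u_p\otimes u_{p-2}\otimes v_1\otimes v_p^{\otimes(p-3)}.
\]
We have $P^1u_{p-2}=u_{p-1}$ and $P^{p-1}v_1=v_p$. Hence $P^p\alpha$ is the sum
of $u_p\otimes u_{p-1}\otimes v_p^{\otimes(p-2)}$ and a multiple of
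$u_p\otimes u_p\otimes v_{p-1}\otimes v_p^{\otimes(p-3)}$. The latter class is
annihilated by $Q_1$, and so $\theta\alpha=\pm v_p^{\otimes p}$.
\end{proof}

\end{document}
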